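\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\title{A single critical speed of climate shift for field-road and nonlocal dispersal models in a spatially periodic habitat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Ducasse and Rossi studied a field-road model in which a bounded ecological niche moves with speed $c$. They found a speed below which the population persists and a speed above which it dies out, and left open whether the two agree. A similar gap appears in the work of Coville on nonlocal dispersal. We prove that there is a single critical speed, for the field-road model and for symmetric dispersal kernels, even when the niche moves across a periodic habitat. We also show that this can fail for kernels with nonzero mean. We first treat a truncated problem, whose principal eigenvalue is shown to be a concave non-decreasing function of $c^2$. This comes from an inequality for products of symmetric positivity preserving semigroups. The truncation is then removed by means of a generalized principal eigenvalue.
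\end{abstract}

\section{Introduction}

This paper deals with the following question: if a population can follow its ecological niche when the climate moves it at some speed, can it also follow the niche at every lower speed? Our main model is set in the field $\Omega:=\{(x,y)\in\R^2: y>0\}$, bordered by the road $\R\times\{0\}$. The densities $u(t,x)$ on the road and $v(t,x,y)$ in the field solve
\begin{equation}\label{FR}
\begin{cases}
\partial_t u-D\partial_{xx}u=\nu v(t,x,0)-\mu u, & t>0,\ x\in\R,\\
\partial_t v-d\Delta v=f(ct,z,v), & t>0,\ z=(x,y)\in\Omega,\\
-d\partial_y v(t,x,0)=\mu u-\nu v(t,x,0), & t>0,\ x\in\R.
\end{cases}
\end{equation}
The diffusivities $D,d$ and the exchange rates $\mu,\nu$ are positive constants. A typical reaction is
\[
f(ct,z,v)=v\big(a_{\rm per}(x)+a(x-ct,y)-v\big).
\]
Here the periodic function $a_{\rm per}$ describes the landscape, which stays at rest. The function $a$ describes the climate, which moves with speed $c$ and is hostile outside a bounded set. We also consider
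\begin{equation}\label{NL}
\partial_t v=Av+f(ct,z,v),\qquad t>0,\ z\in\R^N,
\end{equation}
where $Av=J*v-v$ or $Av=-(-\Delta)^\sigma v$ with $0<\sigma\le1$.

We first review what is known. Moving niches were studied by Potapov and Lewis \cite{PL}, by Berestycki, Diekmann, Nagelkerke and Zegeling \cite{BDNZ}, and in higher dimensions by Berestycki and Rossi \cite{BR}. For the equation $\partial_tv=d\Delta v+f(x-ct,y,v)$, the factor $e^{-cx/2d}$ removes the drift in the moving frame. The principal eigenvalue therefore satisfies
\begin{equation}\label{liouville}
\lambda(c)=\lambda(0)+\frac{c^2}{4d},
\end{equation}
and one critical speed separates persistence from extinction.

The field-road model is due to Berestycki, Roquejoffre and Rossi \cite{BRR}. Berestycki, Ducasse and Rossi \cite{BDR1,BDR2} studied \eqref{FR} for reactions depending only on $(x-ct,y,v)$. They obtained speeds $c_\star\le c^\star$ such that the population persists for $0\le c<c_\star$ and dies out for $c\ge c^\star$. The two coincide if $D=d$, and their equality in general was left as an open problem in \cite{BDR2}. For convolution dispersal, persistence criteria were given by De Leenheer, Shen and Zhang \cite{DSZ} and by Coville \cite{Cov}. The latter also arrived at a lower and an upper critical speed. To our knowledge, neither gap has been closed.

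The obstacle is that \eqref{liouville} has no counterpart in these models. If $D\ne d$, no exponential factor symmetrizes the road and the field together, and none removes the drift from a convolution equation. A periodic landscape adds a second difficulty, since the problem is then autonomous in no frame.

We prove that a single critical speed exists in all these cases, provided that $J$ is even. The substitute for \eqref{liouville} is that \emph{$\lambda$ is a concave non-decreasing function of $c^2$}. We follow the strategy used by M.~Zhang \cite{Z} for spreading in the periodic field-road model. One truncates the habitat in order to apply the Krein--Rutman theorem, and proves concavity and evenness of the truncated eigenvalue. These properties pass to a monotone limit, and the truncated problem supplies the lower bounds for the original one.

In \cite{Z} the parameter is an exponential decay rate, and concavity comes from geometric means of positive functions. The dependence on $c$ needs another argument. We regard $c$ as the rate at which a fixed sequence of environments is run through, and we average against the product of a forward and a backward solution. This device goes back to the variational formulas of Donsker and Varadhan \cite{DV} and Holland \cite{Hol}. It was used by Liu and Lou \cite{LL} to prove monotonicity in the amplitude of an incompressible flow. Liu, Lou, Peng and Zhou \cite{LLPZ} and Liu, Lou and Song \cite{LLS} used it to prove monotonicity in the frequency for time-periodic problems on bounded domains and on finitely many patches. These papers are the closest to Section~\ref{sec-prod}. The hyperbolic cosine that appears there is familiar from large deviations of reversible Markov chains \cite{MPR}.

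\section{Hypotheses and main results}

Let $e=(1,0)$ for \eqref{FR}, and let $e$ be any unit vector for \eqref{NL}. By the field we mean $\overline\Omega$ in the first case and $\R^N$ in the second. The kernel $J$ is a bounded continuous probability density with $J(0)>0$. It is even, except in Theorem~\ref{thm-bias}. No moment condition is imposed. For $s\in\R$, $z$ in the field and $v\ge0$, we assume that $f(s,z,v)=v\,g(s,z,v)$, where:
\begin{enumerate}
\item[(F1)] for $v$ in bounded sets, $g$ is bounded and uniformly continuous, and $f$ is Lipschitz continuous in $v$ uniformly in $(s,z)$;
\item[(F2)] $g$ is strictly decreasing in $v$, and $g(\cdot,\cdot,M)\le0$ for some $M>0$;
\item[(F3)] $g(s+L,z+Le,v)=g(s,z,v)$ for some $L>0$;
\item[(F4)] there are $\delta_0,R_0>0$ such that $g(s,z,0)\le-\delta_0$ whenever $|z-se|\ge R_0$.
\end{enumerate}
If $f$ depends only on $(z-se,v)$, as in \cite{BDR2,Cov}, then (F3) holds for every $L$. In the statements below, initial data are nonnegative, bounded, continuous and not identically zero.

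We use one notation for both models. For \eqref{NL}, let $X=\R^N$ with Lebesgue measure $m$, and let $w=v$. For \eqref{FR}, let $X$ be the disjoint union of the road and the field. On the road we set $dm=(\nu/\mu)\,dx$, $w=\mu u/\nu$ and $f=g=0$. In the field we set $dm=dx\,dy$ and $w=v$. Both problems then read
\begin{equation}\label{main}
\partial_tw=Aw+w\,g(ct,z,w),\qquad t>0,\ z\in X,
\end{equation}
with $A$ self-adjoint in $L^2(X,m)$; see Section~\ref{sec-prelim}. We write $\|\cdot\|$ for the $L^2$ norm and for the associated operator norm, and we set $V(s,z):=g(s,z,0)$.

We begin with the truncated problem. Let $c\ne0$ and $T=L/|c|$. Denote by $U(t,t_0)$ the solution operator of the linearized equation $\partial_tw=Aw+V(ct,\cdot)w$. Let $(\Theta w)(z)=w(z+Le)$, and let $\chi_R$ be the indicator function of $B_R:=\{z\in X:|z|<R\}$. Define
\[
\cU_c:=\Theta^{\operatorname{sgn}c}\,U(T,0),\qquad \cU_{c,R}:=\chi_R\,\cU_c\,\chi_R,\qquad \lambda_R(c):=-\frac1T\log r(\cU_{c,R}),
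\]
where $r$ is the spectral radius in $L^2$. Thus a zero Dirichlet condition is imposed, once in each period, outside a ball that travels with the niche.

\begin{theorem}\label{thm-trunc}
For $R>0$ and $c\ne0$, the number $r(\cU_{c,R})$ is positive and is an eigenvalue of $\cU_{c,R}$ with a bounded nonnegative eigenfunction. Moreover:
\begin{enumerate}[(i)]
\item $\lambda_R(c)$ is non-increasing in $R$, and $\lambda_R(c)\ge-\|V\|_\infty$;
\item $\lambda_R(-c)=\lambda_R(c)$;
\item $\lambda_R(c)$ is a concave non-decreasing function of $c^2\in(0,+\infty)$.
\end{enumerate}
\end{theorem}

The generalized principal eigenvalue is defined by $\lambda(c):=\lim_{R\to+\infty}\lambda_R(c)$. We also set
\[
\Lambda(s):=\sup\operatorname{spec}\big(A+V(s,\cdot)\big),\qquad \overline\Lambda:=\frac1L\int_0^L\Lambda(s)\,ds.
\]
The number $\Lambda(s)$ is the growth rate of a small population when the niche is frozen at position $s$.

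\begin{theorem}\label{thm-eig}
The function $\lambda$ is even, and it is a concave non-decreasing function of $c^2$. It satisfies $\lambda(0^+)=-\overline\Lambda$. There is $c^*\in[0,+\infty)$ such that, for $c\neq0$, $\lambda(c)$ has the sign of $|c|-c^*$. One has $c^*>0$ if and only if $\overline\Lambda>0$. Finally, $c^*_R:=\sup(\{0\}\cup\{c>0:\lambda_R(c)<0\})$ increases to $c^*$ as $R\to+\infty$.
\end{theorem}

We now turn to the nonlinear problem.

\begin{definition}
Let $c\ne0$. A forced pulsating wave is a bounded nonnegative solution $W$ of \eqref{main}, defined for all $t\in\R$, such that $W(t+L/c,z+Le)=W(t,z)$. Persistence occurs if there is a unique positive forced pulsating wave $W$ and every solution of the Cauchy problem satisfies $\sup_X|w(t,\cdot)-W(t,\cdot)|\to0$ as $t\to+\infty$. Extinction occurs if every solution tends to $0$ uniformly in $X$.
\end{definition}

The following is our main result.

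\begin{theorem}\label{thm-main}
For \eqref{FR} and for \eqref{NL}, with $c^*$ as in Theorem~\ref{thm-eig} and $c\ne0$:
\begin{enumerate}[(i)]
\item if $|c|<c^*$, then persistence occurs;
\item if $|c|\ge c^*$, then extinction occurs.
\end{enumerate}
\end{theorem}

In the setting of \cite{BDR2}, $\Lambda$ is constant, and $\overline\Lambda>0$ is the criterion for persistence at $c=0$. Hence $c_\star=c^\star=c^*$ for all $D,d,\mu,\nu$. The critical speed is the same for shifts to the right and to the left, although neither the niche nor the landscape is assumed to be symmetric.

For large niches one recovers the spreading speed of \cite{Z}. Let $f_0(x,v)$ be $L$-periodic in $x$, of class $C^{1,\alpha}$ in $(x,v)$ and $C^2$ in $v$, with $f_0(\cdot,0)=f_0(\cdot,1)=0$ and $f_0/v$ strictly decreasing in $v$. By \cite[Theorem 2.5]{Z}, there is $w^*>0$ with the following property. Consider a solution of \eqref{FR} with reaction $f_0$ and compactly supported datum $(u_0,v_0)<(\nu/\mu,1)$. For $y$ in bounded sets, it tends to $(0,0)$ uniformly in $|x|\ge ct$ if $c>w^*$, and to $(\nu/\mu,1)$ uniformly in $|x|\le ct$ if $0<c<w^*$.

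\begin{theorem}\label{thm-large}
Let $K>\max\partial_vf_0(\cdot,0)$, and let $c^*(\ell)$ be the critical speed of \eqref{FR} for
\[
f(s,z,v)=f_0(x,v)-Kv\min\big\{1,(|z-se|-\ell)^+\big\}.
\]
Then $c^*(\ell)$ is non-decreasing in $\ell$ and tends to $w^*$ as $\ell\to+\infty$.
\end{theorem}

The evenness of $J$ cannot be dropped from Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-bias}
Let $N=1$, and let $J$ be compactly supported with $\bar c:=\int_\R yJ(y)\,dy>0$. There is an even Lipschitz function $a$, non-increasing in $\R_+$ and equal to $-1$ near infinity, such that for
\[
\partial_tv=J*v-v+v\big(a(x-ct)-v\big)
\]
persistence occurs for all small $c>0$, extinction occurs for $c=\bar c/2$, and persistence occurs again for $c=\bar c$.
\end{theorem}

We do not treat kernels that have zero mean but are not even. Theorem~\ref{thm-trunc}(iii) is a consequence of the following general result.

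\begin{theorem}\label{thm-prod}
Let $(X,m)$ be any $\sigma$-finite measure space with $L^2(X,m)$ separable. Let $A_1,\dots,A_n$ be self-adjoint operators, bounded from above, which generate positivity preserving semigroups. Then
\[
G(c):=c\log\big\|e^{A_n/c}\cdots e^{A_1/c}\big\|,\qquad c>0,
\]
is a convex non-increasing function of $c^2$.
\end{theorem}

\begin{remark}
For $n=2$, the monotonicity is the inequality of Cordes \cite{Cor} and needs no positivity. For matrices, the monotonicity is essentially that of \cite{LLS}.

Theorem~\ref{thm-prod} requires neither compactness nor periodicity. Let $s\mapsto V(s,\cdot)\in L^\infty$ be any bounded piecewise continuous map. Approximation by step functions shows that $(c/s)\log\|U(s/c,0)\|$ is convex and non-increasing in $c^2$ for each $s>0$. Hence so is the growth rate $\limsup_{t\to+\infty}t^{-1}\log\|U(t,0)\|$. This extends the monotonicity in the frequency to almost periodic and random growth rates.
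\end{remark}

\noindent{\bf Outline of the paper.} Section~\ref{sec-prelim} collects the properties of the dispersal that we need. Theorems~\ref{thm-prod} and~\ref{thm-trunc} are proved in Section~\ref{sec-trunc}. In Section~\ref{sec-whole} we remove the truncation and prove the other results.

\section{Preliminaries}\label{sec-prelim}

Let $V_\infty$ be equal to $-\delta_0$ in the field and to $0$ on the road. The niche at time $t$ is
\[
\cN(t):=\{z\text{ in the field}:|z-cte|\le R_0\}.
\]
By (F4), $V(ct,\cdot)\le V_\infty$ outside $\cN(t)$.

\begin{proposition}\label{prop-S}
The operator $A$ is self-adjoint and nonpositive. The semigroup $S(t)=e^{tA}$ commutes with translations along $e$ and has the following properties.
\begin{enumerate}[(i)]
\item For $t>0$ one has $S(t)1=1$ and
\[
S(t)w(z)=\pi(t)w(z)+\int_Xk(t,z,z')w(z')\,dm(z'),
\]
where $\pi(t)=e^{-t}$ for convolution dispersal and $\pi(t)=0$ otherwise. The kernel $k$ is positive and continuous, and it is bounded for each $t$.
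\item If $B$ is bounded and $t>0$, then $S(t)\one_B(z)\to0$ as $|z|\to+\infty$.
\item There are $\delta>0$ and a bounded function $h\ge1$, invariant along $e$, such that $Ah$ is bounded and $Ah+V_\infty h\le-\delta h$.
\end{enumerate}
\end{proposition}

\begin{proof}
For \eqref{NL}, the kernel is $e^{-t}\sum_{j\ge1}t^jJ^{*j}(z-z')/j!$ or a symmetric stable density. This gives (i) and (ii), and we take $h=1$ in (iii).

For \eqref{FR}, write $w=(w_1,w_2)$ for the road and field components. The operator $A$ is associated with the Dirichlet form
\[
\mathcal E(w)=\frac{\nu D}{\mu}\int_\R|w_1'|^2+d\int_\Omega|\nabla w_2|^2+\nu\int_\R\big(w_1-w_2(\cdot,0)\big)^2
\]
on $H^1(\R)\times H^1(\Omega)$. The Nash inequality $\|w\|^4\le C(\mathcal E(w)+\|w\|^2)\|w\|_{L^1}^2$ holds, since it holds on the line and on the half-plane. Hence $S(t)$ has a bounded kernel \cite[Section 2.4]{Dav}.

For bounded continuous $w$, the function $S(t)w$ is the unique bounded classical solution given by \cite{BRR}. In particular $S(t)1=1$. By parabolic estimates, $S(t)$ maps $L^2$ boundedly into a space of uniformly H\"older continuous functions. This gives (ii) and the continuity of $z\mapsto k(t,z,\cdot)\in L^2$. Joint continuity follows from
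\[
k(t,z,z')=\langle S(t-2\tau)k(\tau,z,\cdot),k(\tau,z',\cdot)\rangle,\qquad 0<2\tau<t.
\]
Positivity follows from the strong comparison principle of \cite{BRR}, by which a nonzero nonnegative datum becomes positive at once on the road and in $\overline\Omega$. We apply it to $k(t/2,\cdot,z')$, which has integral $1$.

For (iii), take $\beta>0$ with $d\beta^2=\delta_0/2$, and set $h_1=2+d\beta/\nu$ and $h_2=1+e^{-\beta y}$. The boundary condition $-d\partial_yh_2=\nu(h_1-h_2)$ holds at $y=0$. On the road, $Ah=\mu(2-h_1)<0$. In the field, $Ah-\delta_0h\le-\delta_0h/2$.
\end{proof}

Solutions are Borel functions, bounded on bounded time intervals, which satisfy Duhamel's formula at every point. For a bounded potential $b(t,z)$, let $U_b$ be the solution operator of $\partial_tw=Aw+bw$. After adding a constant to $b$, iteration of Duhamel's formula writes $U_b$ as a series of positive operators. Thus $U_b$ is positive and non-decreasing in $b$, and
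\begin{equation}\label{dom}
e^{-\|b\|_\infty t}S(t)\le U_b(t,0)\le e^{\|b\|_\infty t}S(t).
\end{equation}
The comparison principle follows by variation of constants. The Cauchy problem for \eqref{main} has a unique bounded solution, which is continuous if the datum is. Bounded pointwise limits of solutions are solutions.

By \eqref{dom} and Proposition~\ref{prop-S}(i), for $R>0$ and $0<t_1\le t_2$ there is $\kappa>0$, depending on $b$ only through $\|b\|_\infty$, such that
\begin{equation}\label{minor}
U_b(t,0)w\ge\kappa\,\langle w,\chi_R\rangle\,\chi_R\qquad\text{for all }w\ge0\text{ and }t\in[t_1,t_2].
\end{equation}
Let $S_\infty(t):=e^{t(A+V_\infty)}$. Proposition~\ref{prop-S}(iii) gives $S_\infty(t)h\le e^{-\delta t}h$. Therefore
\begin{equation}\label{decay}
S_\infty(t)1\le Ce^{-\delta t},\qquad \|S_\infty(t)\|\le e^{-\delta t},
\end{equation}
the second bound by symmetry and Schur's test.

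\begin{lemma}\label{lem-tail}
Every bounded nonnegative solution of \eqref{main} satisfies
\[
w(t,z)\le Ce^{-\delta t}+\omega(z-cte),
\]
where $\omega(z)\to0$ as $|z|\to+\infty$. For a forced pulsating wave, the first term can be omitted.
\end{lemma}

\begin{proof}
We have $wg\le V_\infty w+C\one_{\cN(t)}$, with $C$ depending only on the data and on $\sup w$. Duhamel's formula and \eqref{decay} give the estimate with
\[
\omega(z)=C\int_0^{+\infty}\min\big\{Ce^{-\delta\tau},\,(S(\tau)\one_{\cN(0)})(z+c\tau e)\big\}\,d\tau.
\]
This function vanishes at infinity by Proposition~\ref{prop-S}(ii) and dominated convergence. For a wave, let the initial time tend to $-\infty$.
\end{proof}

\section{The truncated problem: Proofs of Theorems \ref{thm-prod} and \ref{thm-trunc}}\label{sec-trunc}

\subsection{Products of symmetric positive semigroups}\label{sec-prod}

\begin{lemma}\label{lem-cosh}
For all $\zeta,\eta,\theta\in\R$,
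\[
\cosh\zeta-\theta\zeta\sinh\eta\ \ge\ \cosh\eta-\eta\sinh\eta-\frac{\theta^2-1}{2}\,\eta\sinh\eta.
\]
\end{lemma}

\begin{proof}
This is clear if $\eta=0$. Otherwise, since $x\mapsto\cosh\sqrt x=\sum_j x^j/(2j)!$ is convex in $\R_+$,
\[
\cosh\zeta\ge\cosh\eta+\frac{\sinh\eta}{2\eta}(\zeta^2-\eta^2).
\]
It remains to use $\zeta^2\ge2\theta\eta\zeta-\theta^2\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-prod}]
Write $\Pi_c=e^{A_n/c}\cdots e^{A_1/c}$. This operator is injective. Fix $c_0>0$ and $\varphi\ge0$ with $\|\varphi\|=1$, and set
\[
\psi:=\frac{(\varphi\cdot\Pi_{c_0}^*\Pi_{c_0}\varphi)^{1/2}}{\|\Pi_{c_0}\varphi\|},
\]
where the product is pointwise. Then $\|\psi\|=1$. We claim that there is $I\in[0,+\infty)$ such that
\begin{equation}\label{claim}
c\log\|\Pi_c\psi\|\ \ge\ c_0\log\|\Pi_{c_0}\varphi\|-(c^2-c_0^2)\,I\qquad\text{for all }c>0.
\end{equation}

The theorem follows from \eqref{claim}. Indeed, the right-hand side is a non-increasing affine function of $c^2$ which lies below $G$. Its value at $c_0$ can be made arbitrarily close to $G(c_0)$, because the norm of a positive operator can be computed on nonnegative functions. So $G$ is a supremum of such affine functions. We prove \eqref{claim} in two steps.

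\medskip
\textit{Step 1. Matrices.} Suppose that the $A_l$ are symmetric matrices with nonnegative off-diagonal entries, and that $\varphi$ has positive entries. Let $A(s)=(a_{ij}(s))$ be equal to $A_l$ for $s\in(l-1,l)$. Define vectors $p,q,w$ on $[0,n]$ by
\[
\begin{aligned}
c_0p'&=A(s)p, & p(0)&=\varphi,\\
-c_0q'&=A(s)q, & q(n)&=p(n)/\|p(n)\|^2,\\
c\,w'&=A(s)w, & w(0)&=\psi.
\end{aligned}
\]
All their entries are positive. Set $\rho_i=p_iq_i$ and
\[
\sigma_{ij}=\sqrt{\rho_i\rho_j},\qquad \eta_{ij}=\frac12\log\frac{p_jq_i}{p_iq_j},\qquad \zeta_{ij}=\log\frac{w_j}{\sqrt{\rho_j}}-\log\frac{w_i}{\sqrt{\rho_i}}.
\]
Then
\[
c_0\rho_i'=2\sum_ja_{ij}\sigma_{ij}\sinh\eta_{ij},\qquad c\rho_i\frac{w_i'}{w_i}=\sum_ja_{ij}\sigma_{ij}e^{\zeta_{ij}}.
\]
Since $a_{ij}\sigma_{ij}$ is symmetric and $\eta_{ij}$ is antisymmetric, $\sum_i\rho_i\equiv1$. The quantity
\[
E_w(s):=\sum_i\rho_i\log\frac{w_i}{\sqrt{\rho_i}}
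\]
therefore satisfies
\[
cE_w'=\sum_ia_{ii}\rho_i+2\sum_{i<j}a_{ij}\sigma_{ij}\Big(\cosh\zeta_{ij}-\frac{c}{c_0}\zeta_{ij}\sinh\eta_{ij}\Big).
\]
The same formula holds with $(c,w)$ replaced by $(c_0,p)$, in which case $\zeta_{ij}$ becomes $\eta_{ij}$. By Lemma~\ref{lem-cosh} with $\theta=c/c_0$,
\[
c\big(E_w(n)-E_w(0)\big)\ge c_0\big(E_p(n)-E_p(0)\big)-(c^2-c_0^2)\,I,
\]
where
\[
I:=\frac1{c_0^2}\int_0^n\sum_{i<j}a_{ij}\sigma_{ij}\,\eta_{ij}\sinh\eta_{ij}\,ds\ge0
\]
does not depend on $c$.

We have $E_w(0)=0$, because $\rho_i(0)=\psi_i^2$. We have $E_p(n)=\log\|p(n)\|$, because $\rho_i(n)=p_i(n)^2/\|p(n)\|^2$. Jensen's inequality gives $E_w(n)\le\log\|w(n)\|$ and $E_p(0)\le\log\|\varphi\|=0$. This proves \eqref{claim}.

\medskip
\textit{Step 2. Approximation.} The claim is stable under strong convergence of the semigroups together with $L^2$ convergence of $\varphi$. Indeed, $\Pi_c$ and $\Pi_c^*$ then converge strongly. Hence $\psi^2$ converges in $L^1$, so $\psi$ converges in $L^2$, and both norms in \eqref{claim} tend to positive limits. The constants $I$ stay bounded, by \eqref{claim} with $c=c_0/2$, and so they converge along a subsequence.

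The Yosida approximations $j^2(j-A_l)^{-1}-j$ thus reduce the claim to bounded self-adjoint operators that preserve positivity after a constant is added. For such operators, take orthogonal projections $P_j$ converging strongly to the identity, each onto the span of the indicators of finitely many disjoint sets of finite positive measure. Then $e^{tP_jA_lP_j}\to e^{tA_l}$ strongly. In the basis of normalized indicators, $P_jA_lP_j$ is a symmetric matrix with nonnegative off-diagonal entries. Moreover, $\varphi$ is a limit of unit vectors with positive entries in these bases. Step 1 completes the proof.
\end{proof}

\subsection{The principal eigenvalue}

\begin{proof}[Proof of Theorem \ref{thm-trunc}]
We may take $c>0$, since the case $c<0$ is obtained on replacing $(s,e)$ by $(-s,-e)$.

\medskip
\textit{Step 1. The eigenfunction and (i).} By \eqref{dom}, $0\le\cU_{c,R}\le C\chi_R\Theta S(T)\chi_R$. The last operator is the sum of a multiple of $\chi_R\Theta\chi_R$ and of an operator with a bounded kernel on $B_R\times B_R$. If $nL>2R$, then $(\chi_R\Theta\chi_R)^n=0$. For such $n$, the positive operator $\cU_{c,R}^n$ is dominated by a bounded kernel, so it has a bounded kernel itself and is compact.

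By \eqref{minor} with $R+L$ in place of $R$, we have $\cU_{c,R}\chi_R\ge\kappa\chi_R$ for some $\kappa>0$. Thus $r:=r(\cU_{c,R})>0$. The Krein--Rutman theorem gives a nonzero $\phi\ge0$ with $\cU_{c,R}^n\phi=r^n\phi$, and $\phi$ is bounded. Then $\sum_{j=0}^{n-1}r^{-j}\cU_{c,R}^j\phi$ is the required eigenfunction. Statement (i) follows from \eqref{dom} and from the monotonicity of the spectral radius on positive operators.

\medskip
\textit{Step 2. Proof of (ii).} The adjoint of $U(T,0)$ is the solution operator on $[0,T]$ for the potential $V(L-ct,\cdot)$. By (F3), the solution operator for $V(-ct,\cdot)$ is therefore $\Theta U(T,0)^*\Theta^{-1}$. Hence $\cU_{-c}=U(T,0)^*\Theta^{-1}=\cU_c^*$, and $\cU_{-c,R}=\cU_{c,R}^*$.

\medskip
\textit{Step 3. Proof of (iii).} Let $\chi^{(j)}$ be the indicator function of $B_R+jLe$. By (F3),
\[
\cU_{c,R}^n=\Theta^n\,\chi^{(n)}U(nT,(n-1)T)\,\chi^{(n-1)}\cdots\chi^{(1)}U(T,0)\,\chi^{(0)}.
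\]
In the variable $s=ct$, the linearized equation is $c\,\partial_sw=(A+V(s,\cdot))w$. The function $V$ is uniformly continuous, so we may approximate it uniformly by step functions of $s$. Each $U(jT,(j-1)T)$ is then a norm limit of products of factors
\[
\exp\big((s_{i+1}-s_i)(A+V(s_i,\cdot))/c\big),
\]
with points $s_i$ that do not depend on $c$. Likewise, $\chi^{(j)}$ is the norm limit of $\exp(-l(1-\chi^{(j)})/c)$ as $l\to+\infty$.

Since $\Theta$ is unitary, Theorem~\ref{thm-prod} shows that $c\log\|\cU_{c,R}^n\|$ is convex and non-increasing in $c^2$. The same is true of
\[
-\lambda_R(c)=\lim_{n\to+\infty}\frac{c}{nL}\log\|\cU_{c,R}^n\|.\qedhere
\]
\end{proof}

\section{The problem in the whole habitat: Proofs of Theorems \ref{thm-eig} and \ref{thm-main}--\ref{thm-bias}}\label{sec-whole}

In this section we again take $c>0$.

\subsection{The generalized principal eigenvalue}

\begin{proof}[Proof of Theorem \ref{thm-eig}]
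By Theorem~\ref{thm-trunc}, the limit $\lambda$ is finite, even, and concave and non-decreasing in $c^2$.

\medskip
\textit{Step 1. Small speeds.} We have $\|U(T,0)\|\le\exp\int_0^T\Lambda(ct)\,dt$, so $\lambda(c)\ge-\overline\Lambda$.

For the converse, fix $\eps>0$. Split $[0,L]$ into $n$ equal intervals with left endpoints $s_j$, such that $|V(s,\cdot)-V(s_j,\cdot)|\le\eps$ on the $j$th interval. Let $A_j=A+V(s_j,\cdot)$. Choose bounded functions $\varphi_j\ge0$ of norm $1$, supported in a common ball $B_R$, with $\langle e^{A_j}\varphi_j,\varphi_j\rangle\ge e^{\Lambda(s_j)-\eps}$. The spectral theorem and Jensen's inequality give
\[
\langle e^{tA_j}\varphi_j,\varphi_j\rangle\ge e^{t(\Lambda(s_j)-\eps)}\qquad\text{for }t\ge1.
\]
Since $\varphi_j\le C\chi_R$, it follows from \eqref{minor} that, for $t\ge2$,
\[
e^{tA_j}\chi_R\ge\kappa\,\langle e^{(t-1)A_j}\chi_R,\chi_R\rangle\,\chi_{R+L}\ge\kappa'e^{t(\Lambda(s_j)-\eps)}\chi_{R+L},
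\]
with $\kappa'>0$ independent of $t$. Take $t=T/n$ and use $\Theta\chi_{R+L}\ge\chi_R$. For small $c$ we obtain
\[
\cU_{c,R}\chi_R\ge(\kappa')^ne^{T(\overline\Lambda-3\eps)}\chi_R.
\]
Thus $\lambda(0^+)\le-\overline\Lambda+3\eps$. Hence $\lambda(0^+)=-\overline\Lambda$.

\medskip
\textit{Step 2. Large speeds.} Choose $C_0$ such that $V(ct,\cdot)\le b:=V_\infty+C_0\one_{\cN(t)}$. By translation invariance, $\|U_b(j+1,j)\|$ does not depend on $j$. Hence $\lambda(c)\ge-\log\|U_b(1,0)\|$. For $\varphi\ge0$ with $\|\varphi\|=1$, Duhamel's formula and \eqref{decay} give
\[
\|U_b(1,0)\varphi\|\le e^{-\delta}+C_0e^{C_0}\int_0^1\|\one_{\cN(t)}S(t)\varphi\|\,dt.
\]

Let $0<\tau<1$. For $t\in[\tau,1]$,
\[
S(t)\varphi\le\Phi:=S(\tau)\varphi+\int_\tau^1|AS(t')\varphi|\,dt'.
\]
Since $\|AS(t')\|\le1/t'$, we have $\|\Phi\|\le1+|\log\tau|$. Each point belongs to $\cN(t)$ during a time at most $2R_0/c$. By the Cauchy--Schwarz inequality and Fubini's theorem,
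\[
\int_0^1\|\one_{\cN(t)}S(t)\varphi\|\,dt\le\tau+(2R_0/c)^{1/2}(1+|\log\tau|).
\]
Letting $c\to+\infty$ and then $\tau\to0$, we find $\lim_{c\to+\infty}\lambda(c)\ge\delta$.

\medskip
\textit{Step 3. Conclusion.} A concave non-decreasing function on $(0,+\infty)$ is continuous, and it is strictly increasing as long as it lies below its supremum. So $\lambda$ is strictly increasing on $\{c>0:\lambda(c)<\delta\}$. If $\overline\Lambda>0$, it has exactly one positive zero $c^*$. Otherwise it is positive, and we set $c^*=0$. Finally, $\{\lambda<0\}$ is the increasing union of the sets $\{\lambda_R<0\}$, so $c^*_R\uparrow c^*$.
\end{proof}

\subsection{Persistence and extinction}\label{sec-nonlin}

Let $\cP w_0:=\Theta w(T,\cdot)$, where $w$ solves \eqref{main} with datum $w_0$. This map is order preserving, and its fixed points correspond to forced pulsating waves.

\begin{lemma}\label{lem-wave}
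Let $W\not\equiv0$ be a forced pulsating wave. Then $W$ is positive, $\inf_{t}\inf_{\cN(t)}W(t,\cdot)>0$, and $\lambda(c)<0$.
\end{lemma}

\begin{proof}
Suppose first that $W(0,\cdot)=0$ almost everywhere. By \eqref{dom} and periodicity, the same holds at every time, so the terms containing $k$ vanish in Duhamel's formula. If $\pi=0$, this gives $W\equiv0$. If $\pi(t)=e^{-t}$, it gives $\partial_tW\le(V(ct,z)-1)W$ at every $z$. Since $W$ is bounded and $V(ct,z)\le0$ for very negative $t$, again $W\equiv0$. This case is therefore excluded. The first two assertions now follow from \eqref{minor} on $[T,2T]$ and from periodicity.

To estimate $\lambda(c)$, we build a subsolution of the truncated problem. For $\eta>0$, the function $Z:=W-\eta h$ satisfies
\[
\partial_tZ-AZ-VZ=\big(g(ct,z,W)-V\big)W+\eta(Ah+Vh).
\]
Outside the niche, the right-hand side is at most $-\eta\delta$. In the niche, its first term is bounded above by a negative constant independent of $\eta$, by (F2), (F3), compactness and the lower bound on $W$. Fix $\eta$ so small that the right-hand side is everywhere below a negative constant and $Z>0$ in the niche.

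As $Z$ is bounded, there is $\eps>0$ such that $e^{\eps t}Z$ is a subsolution of the linearized equation. Set $Z_0=Z(0,\cdot)=\Theta Z(T,\cdot)$. Then
\[
e^{\eps T}Z_0\le\cU_cZ_0\le\cU_cZ_0^+.
\]
By Lemma~\ref{lem-tail}, $Z_0^+$ is supported in some ball $B_R$. Thus $\cU_{c,R}Z_0^+\ge e^{\eps T}Z_0^+$, and $\lambda(c)\le\lambda_R(c)\le-\eps$.
\end{proof}

\begin{lemma}\label{lem-unique}
There is at most one positive forced pulsating wave.
\end{lemma}

\begin{proof}
Let $W_1,W_2$ be two such waves. By Lemma~\ref{lem-wave}, there is a smallest $\theta\ge1$ such that $Z:=W_2-\theta W_1\le0$ in the niche at all times. We have
\[
\partial_tZ-AZ=bZ-q,\qquad q:=\theta f(ct,z,W_1)-f(ct,z,\theta W_1)\ge0.
\]
Here $b$ is the difference quotient of $f$ between $W_2$ and $\theta W_1$, and $b:=V$ where $Z=0$. It is bounded, and $b\le V$ by (F2).

Outside the niche we have $b\le V_\infty$, and inside it we have $Z\le0$. Hence $bZ\le\min\{b,V_\infty\}Z$ everywhere. By \eqref{decay}, $Z(t,\cdot)\le Ce^{-\delta(t-t_0)}$ for all $t_0<t$. Thus $Z\le0$.

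If $\theta>1$, then $q>0$ in the field, so $-Z(0,\cdot)$ is positive on a set of positive measure. By \eqref{minor} and periodicity, $-Z$ is bounded below by a positive constant in the niche. This contradicts the minimality of $\theta$. So $\theta=1$ and $W_2\le W_1$. The reverse inequality follows by symmetry.
\end{proof}

\begin{lemma}\label{lem-crit}
Suppose that $\cU_c^n\psi\ge2\psi$ for some $n\ge1$ and some nonzero, nonnegative, continuous and compactly supported $\psi$. Then persistence occurs.
\end{lemma}

\begin{proof}
The solution with datum $\eta\psi$ is $O(\eta)$ on $[0,nT]$. By (F1), for all small $\eta>0$,
\[
\cP^n(\eta\psi)\ge\tfrac12\eta\,\cU_c^n\psi\ge\eta\psi.
\]
Let $w$ be a solution with datum $w_0$. By \eqref{minor}, we have $\eta\psi\le\cP w_0\le M'$ for some small $\eta$ and some constant $M'\ge M$. Moreover, $\cP M'\le M'$.

Let $\underline w$ and $\overline w$ be the solutions with data $\eta\psi$ and $M'$. For $t\ge0$, the continuous functions
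\[
\underline w(t+jnT,z+jnLe)\quad\text{and}\quad\overline w(t+jnT,z+jnLe)
\]
are respectively non-decreasing and non-increasing in $j$. Their limits are nonzero forced pulsating waves for the period $nL$. The second limit is also a wave for the period $L$, since the whole sequence $\cP^jM'$ is monotone.

By Lemmas~\ref{lem-wave} and~\ref{lem-unique}, applied with $nL$ in place of $L$, the two limits are the same positive wave $W$. By Dini's theorem, the difference of the two sequences tends to $0$ locally uniformly in $[0,nT]\times X$. Lemma~\ref{lem-tail} makes the convergence uniform. Since $\underline w(t,z)\le w(t+T,z+Le)\le\overline w(t,z)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorem~\ref{thm-eig}, it is enough to prove persistence when $\lambda(c)<0$ and extinction when $\lambda(c)\ge0$.

(i) If $\lambda(c)<0$, choose $R$ such that $r:=r(\cU_{c,R})>1$. Let $\phi$ be an eigenfunction given by Theorem~\ref{thm-trunc}, with $0\le\phi\le\chi_R$. Take a continuous $\psi$ with $\chi_R\le\psi\le\chi_{R+1}$. Then $\cU_c^n\psi\ge r^n\phi$ almost everywhere. By \eqref{minor}, there is $\kappa>0$ such that
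\[
\cU_c^{n+1}\psi\ge\kappa r^n\chi_{R+1}\ge2\psi
\]
for large $n$. Lemma~\ref{lem-crit} gives persistence.

(ii) Let $\lambda(c)\ge0$, and let $\overline w$ be the solution with constant datum $M'\ge M$. Then $\overline w(t+jT,z+jLe)$ decreases in $j$ to a forced pulsating wave. This wave is $0$ by Lemma~\ref{lem-wave}. Dini's theorem and Lemma~\ref{lem-tail} show that $\overline w\to0$ uniformly. Every solution lies below such a $\overline w$, so extinction occurs.
\end{proof}

\subsection{Large niches and biased dispersal}

\begin{proof}[Proof of Theorem \ref{thm-large}]
The reaction is non-decreasing in $\ell$, and hence so is $c^*(\ell)$. Let $c>w^*$. By comparison with the problem for $f_0$, solutions with small compactly supported data tend to $0$ at the point $(ct,0)$. This excludes persistence, so $c^*(\ell)\le w^*$.

Now let $0<c<w^*$. Take a nonzero continuous compactly supported $\psi$ with $0\le\psi\le1/8$. For the reaction $f_0$ and for large $n$, the solution with datum $\psi$ exceeds $1/2$ on $\operatorname{supp}\psi+nLe$ at time $nT$. The solution of the linearized equation is larger still.

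Fix such an $n$. As $\ell\to+\infty$, the linearized solutions for the niche of size $\ell$ increase to the linearized solution for $f_0$. The convergence is locally uniform by Dini's theorem. Hence, for large $\ell$, we have $\cU_c^n\psi\ge1/4\ge2\psi$ on $\operatorname{supp}\psi$. Lemma~\ref{lem-crit} gives $c<c^*(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bias}]
The symmetry of the dispersal was not used in Lemma~\ref{lem-tail}, in Step 1 of the proof of Theorem~\ref{thm-trunc}, or in Section~\ref{sec-nonlin} apart from the appeal to Theorem~\ref{thm-eig}. So Lemma~\ref{lem-crit} still holds, and $\lambda(c)\ge0$ still implies extinction. Here $L>0$ may be chosen freely.

Let $\widehat J(\alpha)=\int J(y)e^{-\alpha y}dy$ and $c_1=\bar c/2$. Since $\widehat J(0)=1$ and $\widehat J'(0)=-\bar c$, we can fix first $\alpha>0$ and then $\eps,\varrho>0$ so small that
\begin{equation}\label{choice}
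c_1\alpha+e^{9\varrho/c_1}\widehat J(\alpha)-1+\eps<0.
\end{equation}
We take $a=a_1+a_2$. Here $a_1(x)=(3-|x|/\varrho)^+$, so that $\int a_1=9\varrho$. The function $a_2$ is even, Lipschitz and non-increasing in $\R_+$. It equals $\eps$ on $[-\ell,\ell]$ and $-1$ near infinity. The length $\ell\ge\varrho$ is fixed in Step 2.

\medskip
\textit{Step 1. Extinction for $c=c_1$.} By \eqref{choice}, the function
\[
\varphi(\xi)=\exp\Big(\alpha\xi-\frac1{c_1}\int_{-\infty}^\xi a_1\Big)
\]
satisfies $c_1\varphi'+J*\varphi-\varphi+a\varphi\le0$. Thus $\varphi(x-c_1t)$ is a positive supersolution of the linearized equation. It dominates every partial sum of the series defining $U(t,0)(\chi_R\varphi)$. Hence $\cU_{c_1,R}(\chi_R\varphi)\le\chi_R\varphi$.

The principal eigenfunction of $\cU_{c_1,R}$ lies below a multiple of $\chi_R\varphi$. Iterating the last inequality gives $r(\cU_{c_1,R})\le1$ for every $R$. So $\lambda(c_1)\ge0$.

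\medskip
\textit{Step 2. Persistence for $c=\bar c$.} We use the classical subsolution built from a complex root. The entire function $\zeta\mapsto\bar c\zeta+\widehat J(\zeta)-1$ is nonconstant, vanishes at $0$, and is nonnegative on $\R$. For small $\eps'\in(0,\eps)$, it therefore takes the value $-\eps'$ at a point $\gamma+i\beta$ near $0$ with $\beta>0$. We take $\eps'$ so small that $\ell:=\pi/(2\beta)$ satisfies $\ell\ge\varrho$ and $\operatorname{supp}J\subset[-2\ell,2\ell]$.

The function $\phi(\xi)=e^{\gamma\xi}\cos(\beta\xi)$ solves $\bar c\phi'+J*\phi-\phi+\eps'\phi=0$. Set $\psi=\phi\one_{[-\ell,\ell]}$. Since $\psi\ge\phi$ on $[-3\ell,3\ell]$ and $a\ge\eps$ on $[-\ell,\ell]$, the function $e^{(\eps-\eps')t}\psi(x-\bar ct)$ is a subsolution of the linearized equation. Lemma~\ref{lem-crit} applies.

\medskip
\textit{Step 3. Persistence for small $c$.} Let $\psi$ be a nonzero continuous function supported in $[0,\varrho]$, with $0\le\psi\le1$. Let $0<c\le1$. For $x\in[0,\varrho]$ and $t\in[0,\varrho/c]$ we have $a(x-ct)\ge2$. Dropping the convolution term gives $U(\varrho/c,0)\psi\ge e^{\varrho/c}\psi$. By \eqref{minor},
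\[
U(\varrho/c+1,0)\psi\ge\kappa e^{\varrho/c}\quad\text{on }[0,2\varrho+1],
\]
with $\kappa>0$ independent of $c$. With $L=\varrho+c$, this gives $\cU_c\psi\ge2\psi$ for small $c$. Lemma~\ref{lem-crit} completes the proof.
\end{proof}

\end{document}
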